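\documentclass[11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\mk}{\Bbbk}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\w}[1]{\mathtt{#1}}
\newcommand{\st}[2]{\langle #1,#2\rangle}
\newcommand{\sh}{\rightsquigarrow}
\newcommand{\arr}{\rightharpoonup}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thmA}{Theorem}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[subsubsection]{Example}

\title[Blocks of the periplectic Brauer algebra]{The blocks of the periplectic Brauer algebra up to derived equivalence}
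\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the blocks of the periplectic Brauer algebras in characteristic zero up to Morita equivalence and up to derived equivalence. The two classifications agree, and in weight $w\ge2$ there are exactly $w$ classes. We describe the basic algebra of the blocks with large $2$-core, and separate the other blocks by ordinary and twisted Hochschild cohomology. We also show that the periplectic Brauer algebra of even rank $n\ge4$ is never quasi-hereditary in characteristic zero or greater than~$n$.
\end{abstract}

\maketitle

\section{Introduction}

The periplectic Brauer algebra $A_n$ was defined by Moon in \cite{Moon}, as a centraliser algebra for the periplectic Lie superalgebra. Its blocks were found by Coulembier in \cite[Theorem~1]{Co}. If the characteristic is not in $[2,n]$, the simple modules are labelled by the non-empty partitions of $n,n-2,\ldots$, and two of them lie in the same block precisely when they have the same $2$-core $\partial^k=(k,k-1,\ldots,1)$. Thus
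$$A_n\;=\;\bigoplus B_{k,w},\qquad\mbox{summed over all $k,w\ge0$ with }\;n=\tfrac12k(k+1)+2w,$$
where $B_{k,w}$ is the block with $2$-core $\partial^k$. We call $w$ its {\em weight}.

This decomposition was extended to odd characteristic by Barbier, Cox and De Visscher in \cite{BCD}, and to a $q$-analogue by Rui and Song in \cite{RS}. In characteristic zero, Coulembier and Ehrig found the decomposition multiplicities in \cite{CE1}, and Nehme gave a diagrammatic model for the underlying category in \cite{Ne}. These works do not decide which blocks are equivalent to each other. We answer that question here. Unless stated otherwise, the ground field $\mk$ is algebraically closed of characteristic zero.

\begin{thmA}[Classification of blocks]\label{T1}
For two blocks $B_{k,w}$ and $B_{k',w'}$ of periplectic Brauer algebras of arbitrary ranks, the following are equivalent.
\begin{enumerate}
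\item They are Morita equivalent.
\item They are derived equivalent.
\item We have $w=w'$, and either $k=k'$ or $k,k'\ge\max(1,w-1)$.
\end{enumerate}
\end{thmA}

The implication (3)$\Rightarrow$(1) is an analogue of the equivalences of Scopes \cite{Sc} for symmetric groups. The implication (2)$\Rightarrow$(3) contrasts with the theorem of Chuang and Rouquier \cite{CR}, by which all $p$-blocks of symmetric groups of a given weight are derived equivalent.

For pairs of partitions, we write $(\alpha,\beta)\arr(\alpha',\beta')$ if $\alpha\subseteq\alpha'$, $\beta'\subseteq\beta$, and both $\alpha'/\alpha$ and $\beta/\beta'$ are vertical strips. Let $S_w$ be the algebra with basis $\{f_{yx}\,|\,x\arr y\}$, where $x,y$ run over the pairs of total size at most $w$. The product is $f_{zy}f_{yx}=f_{zx}$ if $x\arr z$, and all other products of basis elements are zero.

\begin{thmA}[Stable blocks]\label{T2}
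If $k\ge\max(1,w-1)$, the basic algebra of $B_{k,w}$ is $S_w$.
\end{thmA}

The part of $S_w$ with $\beta=\varnothing$ is, up to transposition, a truncation of the quiver with relations used by Sam and Snowden in \cite{SS}. The distance of a block from the stable range is reflected in its Hochschild cohomology.

\begin{thmA}[Hochschild cohomology]\label{T3}
Let $k\ge1$ and $e=w-k$.
\begin{enumerate}
\item If $e\le1$, then $\HH^\bullet(B_{k,w})=\mk$.
\item If $e\ge2$, then $\HH^i(B_{k,w})$ is zero for $i>2e$ and non-zero for $i=4\lfloor e/2\rfloor$.
\item The dimension of $\HH^4(B_{k,w})$ is $k+1$ if $e=2$, and at most $k+1$ if $e=3$.
\end{enumerate}
\end{thmA}

This does not separate $e=2j$ from $e=2j+1$ when $j\ge2$. For that we use a twisted version of Hochschild cohomology. The first part of the last theorem shows that the Euler form is of no help.

\begin{thmA}[Cartan matrices]\label{T4}${}$
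\begin{enumerate}
\item For fixed $w$, the Cartan matrices of all $B_{k,w}$ with $k\ge1$ are congruent over $\mZ$.
\item Let $n$ be even, and allow any characteristic not in $[2,n]$. The Cartan determinant of $A_n$ is the number of partitions of size at most $n/4$. Hence, for even $n\ge4$, the algebra $A_n$ has infinite global dimension and is not quasi-hereditary for any order.
\end{enumerate}
\end{thmA}

Part (2) confirms the expectation stated after \cite[Theorem~2]{Co}, where the case $n=4$ is treated. It is our only result in positive characteristic; we do not settle whether Theorem~\ref{T1} holds in every characteristic greater than the ranks.

Section~\ref{SecPrel} collects the known results that we need, and Section~\ref{SecStable} proves Theorem~\ref{T2}. In Section~\ref{SecWords} we compute morphisms between resolutions of left and right standard modules, by a calculus of words in four letters. This yields Theorem~\ref{T3} in Section~\ref{SecHH} and Theorem~\ref{T1} in Section~\ref{SecClass}. Theorem~\ref{T4} is proved in Section~\ref{SecCartan}.

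\section{Preliminaries}\label{SecPrel}

\subsection{Partitions}

\subsubsection{}
We write $\lambda^t$ for the transpose of $\lambda$ and $\ell(\lambda)$ for its number of rows. Adding or removing a box of content $i$ gives $\lambda\boxplus i$ or $\lambda\boxminus i$. An object labelled by a partition which does not exist is zero. If $\lambda$ has $2$-core $\partial^k$, its {\em weight} is $(|\lambda|-|\partial^k|)/2$, and its {\em excess} $e(\lambda)$ is the weight minus $k$.

\subsubsection{}\label{Seq}
We identify $\lambda$ with the sequence $(\lambda[i])_{i\in\mZ}$, where $\lambda[i]=1$ if $i\in\{\lambda_a-a\,|\,a\ge1\}$ and $\lambda[i]=0$ otherwise. Then $|\lambda|$ counts the pairs of a $0$ and a later $1$, and $\partial^k=1^\infty(01)^k0^\infty$. Adding a box of content $i$ turns $10$ into $01$ in positions $i-1,i$. Adding a domino turns $100$ into $001$, or $110$ into $011$. Deleting a factor $00$ or $11$ therefore preserves the $2$-core.

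If the sequence is cut with $a$ zeros on the left and $b$ ones on the right, the box $(b+1,a+1)$ is not in $\lambda$. Hence $a+b\ge m$ for every cut if $\lambda\supseteq\partial^m$.

\subsection{The periplectic Deligne category}

\subsubsection{}
Let $\cA$ be the periplectic Brauer category of \cite{KT}, with the conventions of \cite[\S2.1]{Co}, so that $A_n=\End_\cA(n)$. Let $\cP$ be its additive Karoubi envelope, viewed as an ordinary $\mk$-linear category. Its indecomposable objects $R(\lambda)$ are labelled by all partitions, see \cite[\S2.2]{CE2}. By \cite[\S2.1.6 and \S3.3]{Co}, there is a contravariant auto-equivalence $\varphi$ with $\varphi R(\lambda)\cong R(\lambda^t)$. It multiplies the generators $s_i$ and $\varepsilon_i$ of $A_n$ by $-1$.

A {\em module} is a linear functor from $\cP$ to vector spaces. We have the projective modules $P(\lambda)=\Hom(R(\lambda),-)$, their simple tops $L(\lambda)$, and the standard modules $\Delta(\lambda)$. The value of $\Delta(\lambda)$ at $n$ is the cell module of $A_n$ labelled by $\lambda$. By \cite[Theorem~3.1.2]{Co}, the algebra $C_n=\bigoplus\Hom_\cA(i,j)$, summed over $i,j\in\{n,n-2,\ldots\}$, is quasi-hereditary with these standard modules, and
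\begin{equation}\label{BGG}
(P(\lambda):\Delta(\mu))=[\Delta(\mu^t):L(\lambda^t)].
\end{equation}

\begin{thm}[{\cite[Theorem~1]{CE1}}]\label{ThmCE}
We have $[\Delta(\lambda):L(\mu)]\le1$, with equality if and only if $\lambda\subseteq\mu$ and $\mu/\lambda$ is empty or satisfies the following recursive condition. The outer rim hook of each connected component has width one more than its height, and has no box strictly above the antidiagonal through its lower left box. Moreover, removing these hooks leaves a diagram which is empty or satisfies the condition.
\end{thm}

\subsubsection{}
We write $\lambda\le\mu$ if $\lambda\subseteq\mu$ have the same $2$-core and, in case $|\mu/\lambda|=2$, the two boxes form a domino. This is a partial order, and it holds whenever $[\Delta(\lambda):L(\mu)]$ or $(P(\mu):\Delta(\lambda))$ is non-zero. For a finite lower set $\Lambda$, the algebra
$$B_\Lambda=\bigoplus_{\lambda,\mu\in\Lambda}\Hom(R(\lambda),R(\mu))$$
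is thus quasi-hereditary for the opposite order, with the restrictions of the $\Delta(\lambda)$ as standard modules. Let $\Lambda_{k,w}$ be the set of partitions with $2$-core $\partial^k$ and weight at most $w$. For $k\ge1$, the basic algebra of $B_{k,w}$ is $B_{\Lambda_{k,w}}$.

\subsection{Translation functors}

\subsubsection{}
The module $\Delta(\lambda)$ has a finite projective resolution $\Hom(X_\lambda,-)$. The complex $X_\lambda\in K^b(\cP)$ has $R(\lambda)$ in degree zero, and its other terms are sums of $R(\kappa)$ with $\kappa<\lambda$. Set $Y_\lambda=\varphi(X_{\lambda^t})$. Then $\Hom(-,Y_\lambda)$ resolves the right standard module $\Delta^{\rm op}(\lambda)$.

By \cite[\S3]{CE2}, the Jucys-Murphy elements $x_{n+1}\in A_{n+1}$ define an endomorphism of the functor $T=-\otimes R(\Box)$. Its generalised eigenspaces give $T=\bigoplus_{i\in\mZ}T_i$. The next lemma restates known facts, see \cite{gang,CE1,Ne}.

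\begin{lemma}\label{LemT}
The functor $T_i$ is left adjoint to $T_{i+1}$, and there are distinguished triangles
$$X_{\lambda\boxplus i}\to T_iX_\lambda\to X_{\lambda\boxminus(i+1)}\to\qquad\mbox{and}\qquad Y_{\lambda\boxminus(i-1)}\to T_iY_\lambda\to Y_{\lambda\boxplus i}\to.$$
\end{lemma}
\begin{proof}
The map $f\mapsto(-1)^{\lfloor m/2\rfloor}(f\otimes \mathrm{id}_1)\circ(\mathrm{id}_m\otimes\cup)$ is a natural bijection from $\Hom(m+1,n)$ to $\Hom(m,n+1)$. By \cite[Lemma~6.3.1(1)]{Co}, $x_{m+2}-x_{m+1}$ fixes $\mathrm{id}_m\otimes\cup$. The bijection therefore turns precomposition with $x_{m+1}+1$ into postcomposition with $x_{n+1}$. This gives the adjunction.

Consequently, $\Hom(T_iX_\lambda,-)$ resolves $\Delta(\lambda)\circ T_{i+1}$. The first triangle now comes from the exact sequence
$$0\to\Delta(\lambda\boxminus(i+1))\to\Delta(\lambda)\circ T_{i+1}\to\Delta(\lambda\boxplus i)\to0$$
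of \cite[Proposition~2.1.2]{CE1}. It is stated there for each $A_n$, but its maps, defined on diagrams in \cite[\S5.2]{Co}, commute with all morphisms of $\cA$. By \cite[Lemma~6.3.1(2)]{Co} we have $\varphi(x_n)=-x_n$. Hence $\varphi T_i\cong T_{-i}\varphi$, which gives the second triangle.
\end{proof}

\section{The stable blocks}\label{SecStable}

\subsection{Main result on stable partitions}
Fix $k\ge1$. A partition with $2$-core $\partial^k$ is {\em stable} if it does not contain $\partial^{k+2}$. Since $|\partial^{k+2}|-|\partial^k|=2k+3$, every partition of weight at most $k+1$ is stable. If $\ell(\alpha)+\ell(\beta)\le k+1$, we obtain $\st\alpha\beta=\st\alpha\beta_k$ from $\partial^k$ by adding $2\alpha_a$ boxes to row $a$ and $2\beta_a$ boxes to column $a$, for all $a$. Theorem~\ref{T2} is a special case of the following result.

\begin{thm}\label{ThmStable}${}$
\begin{enumerate}
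\item The stable partitions are the $\st\alpha\beta$. We have $\st\alpha\beta\subseteq\st{\alpha'}{\beta'}$ if and only if $\alpha\subseteq\alpha'$ and $\beta\subseteq\beta'$. In particular, we can transfer the relation $\arr$ to stable partitions.
\item For stable $\lambda,\mu$, the space $\Hom(R(\lambda),R(\mu))$ is one-dimensional if $\lambda\arr\mu$, and zero otherwise.
\item These spaces have basis vectors $f_{\mu\lambda}$ such that $f_{\nu\mu}f_{\mu\lambda}=f_{\nu\lambda}$ whenever all three are defined.
\end{enumerate}
\end{thm}

\subsection{Proof of Theorem~\ref{ThmStable}}

\subsubsection{}
The corners of $\partial^{k+2}$ are the boxes $(a+1,k+2-a)$ with $0\le a\le k+1$. Suppose that $\lambda$ has $2$-core $\partial^k$ and misses this corner. Then $\lambda/\partial^k$ lies in two non-adjacent regions, one in the first $a$ rows and one in the first $k+1-a$ columns. Build $\lambda$ from $\partial^k$ by adding dominoes. In the first region, consecutive row lengths differ by odd numbers at each stage, so all dominoes there are horizontal. Likewise, those in the second region are vertical. Hence $\lambda=\st\alpha\beta$ for some $\alpha,\beta$. Conversely, $\st\alpha\beta$ misses the corner exactly when $\ell(\alpha)\le a$ and $\ell(\beta)\le k+1-a$. Part~(1) follows.

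\subsubsection{}
Take $\lambda=\st\alpha\beta\subseteq\mu=\st{\alpha'}{\beta'}$. A component of $\mu/\lambda$ in the first region, occupying rows $b,\ldots,c$, has width $c-b+2(\alpha'_b-\alpha_c)$. This exceeds its height, and does so by one exactly when each of its rows has two boxes. In that case it is a hook as in Theorem~\ref{ThmCE}. A component in the second region is higher than it is wide. So $[\Delta(\lambda):L(\mu)]=1$ exactly when $\beta=\beta'$ and $\alpha'/\alpha$ is a vertical strip. With \eqref{BGG}, this gives part~(2). It also gives, in the Grothendieck group of $K^b(\cP)$,
\begin{equation}\label{eqR}
[R(\st\alpha\beta)]=\sum_{\beta/\gamma\text{ a vertical strip}}[X_{\st\alpha\gamma}].
\end{equation}

\begin{lemma}\label{LemFac}
Let $\lambda=\st\alpha\beta\arr\nu=\st{\alpha'}{\beta'}$. Every morphism $R(\lambda)\to R(\nu)$ factors through $R(\mu)$, for each stable $\mu$ of one of the following forms:
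\begin{enumerate}
\item $\mu=\st\alpha{\beta'}$;
\item $\mu=\st{\alpha^+}\beta$, where $\alpha\subset\alpha^+\subseteq\alpha'$ and $|\alpha^+/\alpha|=1$;
\item $\mu=\st{\alpha'}{\beta^+}$, where $\beta'\subset\beta^+\subseteq\beta$ and $|\beta^+/\beta'|=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (1), $\Delta(\mu)$ is a section of $P(\lambda)$ which is generated at $R(\mu)$ and is non-zero at $R(\nu)$. So some composite $R(\lambda)\to R(\mu)\to R(\nu)$ is non-zero.

In case (2), let $i,i+1$ be the contents of the domino $\mu/\lambda$. Each $\st\alpha\gamma$ in \eqref{eqR} reads $1000$ in positions $i-1,\ldots,i+2$. Lemma~\ref{LemT} gives $T_{i+1}T_iX_{\st\alpha\gamma}\cong X_{\st{\alpha^+}\gamma}$. Objects of $\cP$ are determined by their classes, so $T_{i+1}T_iR(\lambda)\cong R(\mu)$. Every morphism from $R(\lambda)$ to an object $T_{i+1}Z$ factors through the unit of adjunction, hence through $R(\mu)$. As $\alpha'/\alpha$ is a vertical strip, the right box of $\mu/\lambda$ is removable from $\nu$. The class of $T_{i+1}R(\nu\boxminus(i+1))$ is $[X_\nu]$ plus terms of smaller size, so this object has $R(\nu)$ as a summand. This proves case (2), and applying $\varphi$ gives case (3).
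\end{proof}

\subsubsection{}
Draw an arrow from $\lambda$ to $\mu$ if $\lambda\arr\mu$ and the weights differ by one. Choose a non-zero morphism for each arrow. Two, resp. three, removable boxes of a pair $(\alpha,\beta)$ determine a square, resp. cube, in this quiver, with largest vertex $\st\alpha\beta$. By Lemma~\ref{LemFac}, both paths around a square have non-zero composite. The lemma also shows that some path from $\lambda$ to $\nu$ has non-zero composite if $\lambda\arr\nu$.

We rescale the morphisms, by induction on the weight, to make all squares commute. Number the removable boxes of $(\alpha,\beta)$ by $1,\ldots,s$. For $a\ge2$, rescale the arrow belonging to box $a$ so that the square $\{1,a\}$ commutes. Five faces of each cube $\{1,a,b\}$ now commute. Its six paths from source to sink thus have the same non-zero composite, so the face $\{a,b\}$ commutes too.

Finally, any two paths with the same ends are related by squares. Indeed, we can first move all removals from $\beta$ in front of all additions to $\alpha$. Then we use that two standard tableaux of the same skew shape are connected by exchanges of consecutive entries. We can thus define $f_{\nu\lambda}$ as the composite along any path, which proves part~(3).

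\section{Morphisms between standard complexes}\label{SecWords}

In this section we study the graded vector spaces $H(\mu,\lambda)$ given by
$$H^i(\mu,\lambda)=\Hom_{K^b(\cP)}(Y_\mu,X_\lambda[i]).$$
Applying $\varphi$ shows that $H(\mu,\lambda)\cong H(\lambda^t,\mu^t)$.

\subsection{Main results on $H(\mu,\lambda)$}

\subsubsection{}
The {\em word} of $(\mu,\lambda)$ has as $i$th letter the column with top entry $\mu[i-2]$ and bottom entry $\lambda[i]$. The four letters are
$$\w I=\tbinom11,\qquad\w O=\tbinom00,\qquad\w P=\tbinom10,\qquad\w N=\tbinom01.$$
Up to translation, words are exactly the sequences which start with $\w I^\infty$, end with $\w O^\infty$, and contain two more letters $\w P$ than $\w N$. A word $W$ determines $(\mu,\lambda)$, and we write $H(W)=H(\mu,\lambda)$. We usually omit the two infinite tails.

A word is {\em tidy} if it can be cut into {\em pieces} $\w P$, $\w{NN}$, $\w{II}$, $\w{OO}$, $\w{IO}$ and $\w{OI}$. The cutting is unique, since there is a letter $\w P$. The pieces $\w{IO}$ and $\w{OI}$ are {\em mixed}. Let $\#(a,b)$ count the pairs of a piece $a$ and a later piece $b$, and set
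\begin{align*}
d(W)={}&\#(\w{OO},\w P)+\#(\w P,\w{II})+\#(\w P,\w{NN})+\#(\w{NN},\w P)\\
&+2\,\#(\w{OO},\w{NN})+2\,\#(\w{NN},\w{II})+4\,\#(\w{OO},\w{II}).
\end{align*}

\begin{thm}\label{ThmTop}
Let $W$ be tidy and $d=d(W)$. Then $\dim H^d(W)=1$, and $H^i(W)=0$ for $i=d-1$ and for $i>d$.
\end{thm}

\begin{prop}\label{PropBound}
Let $\mu,\lambda$ have $2$-core $\partial^k$, with $k\ge1$, and assume $H^i(\mu,\lambda)\ne0$.
\begin{enumerate}
\item If the word contains $\w N$, then $i\le e(\mu)+e(\lambda)$.
\item If $\mu$ and $\lambda$ are not both stable, then $i\le\max\{e(\mu)+e(\lambda),e(\mu),e(\lambda)\}$.
\end{enumerate}
\end{prop}

\begin{prop}\label{PropDiag}
Let $\lambda\ne\partial^k$ have $2$-core $\partial^k$, with $k\ge1$.
\begin{enumerate}
\item Assume $H(\lambda,\lambda)\ne0$, and write $\lambda=1^\infty0^{a_1}1^{b_1}\cdots0^{a_s}1^{b_s}0^\infty$ with $a_t,b_t>0$. For each $t$, either $a_t=b_t=1$, or $a_t,b_t\ge2$ have the same parity. The top degree $d$ of $H(\lambda,\lambda)$ satisfies $4\le d\le2e(\lambda)$.
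\item Exactly $k+1$ such $\lambda$ have $e(\lambda)\le3$ and $H^4(\lambda,\lambda)\ne0$. They satisfy $e(\lambda)=2$ and $\dim H^4(\lambda,\lambda)=1$.
\item Exactly $k$ such $\lambda$ have $e(\lambda)\le3$ and $H^5(\lambda,\lambda)\ne0$. They satisfy $\dim H^5(\lambda,\lambda)=1$.
\end{enumerate}
\end{prop}

\subsection{Local rules}
When comparing words which agree outside a factor, we display only that factor.

\begin{lemma}\label{LemRules}${}$
\begin{enumerate}
\item We have $H(W)=0$ if $W$ contains $\w{PIP}$ or $\w{POP}$. The same holds if $W$ contains a letter $\w N$ with both neighbours in $\{\w I,\w P\}$, or both in $\{\w O,\w P\}$.
\item We have $H^{i+1}(u)\cong H^i(u')$ for each of the following {\em shifts} $u\sh u'$:
\begin{gather*}
\w{OOP}\sh\w{POO},\qquad\w{PII}\sh\w{IIP},\qquad\w{NNI}\sh\w{INN},\qquad\w{ONN}\sh\w{NNO},\\
\w{ONI}\sh\w{PNN}\sh\w{INO},\qquad\w{ONI}\sh\w{NNP}\sh\w{INO}.
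\end{gather*}
Each shift removes a domino from $\mu$ or from $\lambda$.
\item We have $H(\w{IOP})\cong H(\w{POI})\cong H(\w{PIO})\cong H(\w{OIP})$, as well as $H(\w{IOII})\cong H(\w{IIOI})$ and $H(\w{OOIO})\cong H(\w{OIOO})$.
\item There are exact sequences
\begin{gather*}
H^i(\w{IOIO})\to H^i(\w{IIOO})\to H^{i+2}(\w{PPNN})\to H^{i+1}(\w{IOIO}),\\
H^{i+3}(\w{OIOI})\to H^{i+2}(\w{PPNN})\to H^{i+4}(\w{OOII})\to H^{i+4}(\w{OIOI}).
\end{gather*}
\end{enumerate}
\end{lemma}
\begin{proof}
Let $u$ and $v$ be the top and bottom rows of a word in positions $c-1,c,c+1$. We compute the graded space $G=\Hom^\bullet(T_{c-1}Y_\mu,X_\lambda)\cong\Hom^\bullet(Y_\mu,T_cX_\lambda)$ in two ways, using Lemma~\ref{LemT}.

From the first expression, $G\cong H\binom{101}v$ if $u\in\{110,011\}$. If $u=010$, there is a long exact sequence
$$\cdots\to H^i\tbinom{001}v\to G^i\to H^i\tbinom{100}v\to H^{i+1}\tbinom{001}v\to\cdots.$$
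From the second, $G\cong H\binom u{010}$ if $v\in\{100,001\}$. If $v=101$, there is a long exact sequence
$$\cdots\to H^i\tbinom u{011}\to G^i\to H^i\tbinom u{110}\to H^{i+1}\tbinom u{011}\to\cdots.$$
We call all other values of $u$, resp. $v$, inert. If $u$ or $v$ is inert, then $G=0$.

Taking $u=110$ with $v$ inert, or $v=100$ with $u$ inert, gives (1). Taking $u=010$ with $v\in\{000,111,011,110\}$, or $v=101$ with $u\in\{000,111,100,001\}$, gives (2). Taking $u\in\{110,011\}$ and $v\in\{100,001\}$ gives the first claim in (3).

The cases $(u,v)=(110,101)$, $(011,101)$ and $(010,100)$ give long exact sequences
\begin{gather*}
H(\w{PIN})\to H(\w{IOI})\to H(\w{IIO})\to,\qquad H(\w{OII})\to H(\w{IOI})\to H(\w{NIP})\to,\\
H(\w{NOP})\to H(\w{OIO})\to H(\w{IOO})\to.
\end{gather*}
Since $H(\w{PINI})=0=H(\w{ONOP})$, the first and third give the rest of (3). For (4), use the first followed by $\w O$ and the second preceded by $\w O$. By (2) we have $H^{i+1}(\w{PINO})\cong H^{i+2}(\w{PPNN})\cong H^{i+3}(\w{ONIP})$.
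\end{proof}

Two words are {\em equivalent} if they are related by shifts and their inverses. Up to equivalence, $\w{NN}$ can be moved past any letter. An {\em odd gap} is a factor $\w Pu\w P$, where $u$ has odd length and consists of letters $\w I$ and $\w O$.

\begin{cor}\label{CorTidy}
If $W$ is equivalent to a word with an odd gap, then $H(W)=0$. If $H(W)\ne0$, then $W$ is equivalent to a tidy word.
\end{cor}
\begin{proof}
By Lemma~\ref{LemRules}(2) and (3), moving $\w P$ past two letters from $\{\w I,\w O\}$ only changes the grading of $H$. An odd gap thus reduces to $\w{PIP}$ or $\w{POP}$.

Assume $H(W)\ne0$. Choose an equivalent word $x\,\w{OO}\,\w N^{2r}\,\w O^\infty$ with $r$ maximal. Then $x\w O$ contains none of $\w{NN}$, $\w{INO}$, $\w{ONI}$, as each would give another factor $\w{NN}$ to move to the right. By Lemma~\ref{LemRules}(1), $x$ contains no $\w N$. There is no odd gap, so the word is tidy, possibly after moving $\w N^{2r}$ one step.
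\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{ThmTop}]
Call a tidy word good if it satisfies the theorem. By Lemma~\ref{LemRules}(2) and (3), exchanging a piece $\w P$ or $\w{NN}$ with an adjacent piece moves the grading of $H$ by the change in $d$. Such exchanges therefore preserve goodness. So does replacing a mixed piece by the other mixed piece, since we can bring a letter $\w P$ next to it and take it back afterwards. By part (3) of the lemma, we can then also exchange a mixed piece with an adjacent $\w{II}$ or $\w{OO}$.

If $W$ has no piece $\w{NN}$ and $\#(\w{OO},\w{II})=0$, these moves turn it into $\w P(\w{IO})^l\w P$ for some $l\ge0$. This is the word of $(\partial^l,\partial^l)$. Here $d=0$ and $H=\End(R(\partial^l))=\mk$, so $W$ is good.

Now let $x,y$ be sequences of pieces such that $xy$ is a word, and set $D=d(x\,\w{IIOO}\,y)$. The definition gives
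$$d(x\,\w{PPNN}\,y)=D+2,\qquad d(x\,\w{OOII}\,y)=D+4,\qquad d(x\,\w{IOIO}\,y)=d(xy)\le D-2.$$
The inequality holds because $xy$ contains at least two letters $\w P$. Assume that $x\,\w{IOIO}\,y$, and hence $x\,\w{OIOI}\,y$, is good. Lemma~\ref{LemRules}(4) gives
$$H^i(\w{IIOO})\cong H^{i+2}(\w{PPNN})\cong H^{i+4}(\w{OOII})\qquad\mbox{for }i\ge D-1.$$
So if $x\,\w{IIOO}\,y$ is good as well, then $x\,\w{PPNN}\,y$ and $x\,\w{OOII}\,y$ are good. Induction on $\#(\w{OO},\w{II})$ now shows that all tidy words without $\w{NN}$ are good. Induction on the number of pieces $\w{NN}$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropBound}]
In part (2) we may assume, by applying $\varphi$, that $\mu$ is not stable. A shift lowers both $e(\mu)+e(\lambda)$ and the top degree of $H$ by one. It also preserves whether the word contains $\w N$. Moreover, a word without $\w N$ and with $H\ne0$ is tidy. By Corollary~\ref{CorTidy} and Theorem~\ref{ThmTop}, we may thus assume that the word is tidy and that $i=d$.

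Let there be $r$ pieces $\w{NN}$ and $l$ mixed pieces. Deleting the factors $00$ which come from $\w{OO}$ and $\w{NN}$ turns $\mu$ into a partition with at most $l$ columns and the same $2$-core. Hence $l\ge k$. For a mixed piece $b$, let $c(b)$ be twice the number of earlier pieces $\w{OO}$, plus twice the number of later pieces $\w{II}$, plus one if $b=\w{OI}$.

We compute $\frac12(|\mu|+|\lambda|)$ by counting the pairs of a $0$ and a later $1$ in both rows. Pairs of non-mixed pieces contribute $d$, and pairs of mixed pieces contribute $\binom l2$. Each mixed piece $b$ contributes a further $2r+1+c(b)$, as there are $2r+2$ letters $\w P$. Therefore
\begin{equation}\label{eqExc}
e(\mu)+e(\lambda)-d=\tbinom{l+1}2-\tbinom{k+1}2+2rl+\sum_bc(b)-2k.
\end{equation}
This is non-negative if $r>0$, which proves (1).

For (2), assume that \eqref{eqExc} is negative. Then $r=0$ and $l\in\{k,k+1\}$. Also $\#(\w{OO},\w{II})=0$, since otherwise $c(b)\ge2$ for all $b$. Let $p(b)$ count the letters $\w P$ after $b$. We apply \ref{Seq} to $\mu\supseteq\partial^{k+2}$, cutting in the middle of $b$ if $b=\w{IO}$, and just before $b$ otherwise. This gives
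\begin{equation}\label{eqCut}
c(b)+p(b)\ge k+3-l.
\end{equation}

Suppose that $\#(\w P,\w{II})>0$. Cutting after the last piece $\w{II}$ gives $k+2\le l+1$, so $l=k+1$. If $p(b)=2$, then some $\w{II}$ follows $b$. With \eqref{eqCut} this shows that $c(b)\ge1$ for all $b$. Then \eqref{eqExc} is positive, a contradiction.

Hence $d=\#(\w{OO},\w P)$. Counting in the top row alone, we find
$$|\mu|=2d+\tbinom l2+\sum_b(c(b)+p(b))\ge2d+\tbinom l2+l(k+3-l)\ge2d+\tbinom{k+1}2+2k.$$
This says that $d\le e(\mu)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropDiag}]
Assume $H(\lambda,\lambda)\ne0$. By Lemma~\ref{LemRules}(1), the sequence $\lambda$ contains neither $1011$ nor $0010$. So $a_t=1$ if and only if $b_t=1$. Let $r\ge1$ be the number of factors $0^{a_t}1^{b_t}$ with $a_t\ge2$. The word of $(\lambda,\lambda)$ consists of the corresponding $r$ factors $\w O^{a_t-2}\,\w{NN}\,\w I^{b_t-2}$, separated and enclosed by factors of the form $\w P(\w{IO})^x\w P$. By Corollary~\ref{CorTidy}, each $a_t+b_t$ is even.

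The word becomes tidy after one shift $\w{NNI}\sh\w{INN}$ for each odd $a_t>1$, so Theorem~\ref{ThmTop} applies. If $r\ge2$, then $d\ge r(2r+2)\ge12$. If $r=1$, then $d=4$ for the factor $0011$, $d=5$ for the factor $000111$, and $d\ge8$ otherwise. We have $d\le2e(\lambda)$ by Proposition~\ref{PropBound}(1), which completes part (1).

For $e(\lambda)\le3$, this leaves the partitions
$$(01)^x\,0011\,(01)^y\;\mbox{ with }x+y=k,\qquad(01)^x\,000111\,(01)^y\;\mbox{ with }x+y=k-1.$$
They have one, resp. three, boxes more than $\partial^{k+2}$, so their excess is $2$, resp. $3$. Parts (2) and (3) follow from Theorem~\ref{ThmTop}, including its vanishing in degree $d-1$.
\end{proof}

\section{Hochschild cohomology}\label{SecHH}

\subsection{Two derived invariants}

\subsubsection{}
For an algebra $B$, let $(B\otimes B)_\sigma$ be the regular bimodule of $B\otimes B$, with the right action twisted by the exchange of the factors. We consider
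$$\HH^\bullet(B)=\Ext^\bullet_{B^e}(B,B)\qquad\mbox{and}\qquad\HS^\bullet(B)=\Ext^\bullet_{(B\otimes B)^e}(B\otimes B,(B\otimes B)_\sigma).$$
The second space is a version of the Hochschild-Serre cohomology studied in \cite{BFK}. Both are derived invariants. Indeed, if $B$ and $B'$ are derived equivalent, then by \cite{Ri} there is an invertible complex of bimodules $V$, and $V\otimes^L-\otimes^LV^{-1}$ sends $B$ to $B'$. Apply $V$ to both left actions and $V^{-1}$ to both right actions. The resulting equivalence sends $B\otimes B$ to $B'\otimes B'$ and $(B\otimes B)_\sigma$ to $(B'\otimes B')_\sigma$.

\subsubsection{}
We filter these invariants by idempotent ideals, as is done for Hochschild cohomology in \cite{KN}. Let $B=B_\Lambda$ for a finite lower set $\Lambda$. By \cite[Theorem~4.2.3]{DuR}, $B$ has a basis partitioned into cells indexed by $\Lambda$. The cells in a lower set $\Gamma$ span the ideal $B1_\Gamma B$, where $1_\Gamma$ is the identity of $B_\Gamma$. The cell $\lambda$ gives the subquotient $\Delta(\lambda)\otimes\Delta^{\rm op}(\lambda)$. Likewise, $B\otimes B$ has cells indexed by the product poset $\Lambda^2$.

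Let $\Omega$ be $\Lambda$ or $\Lambda^2$. A convex subset $Z\subseteq\Omega$ determines a subquotient $M_Z$ of the bimodule $B$, resp. $B\otimes B$. Let $E^\bullet(Z)$ be $\Ext^\bullet(M_Z,B)$, resp. $\Ext^\bullet(M_Z,(B\otimes B)_\sigma)$. An upper subset $U$ of $Z$ gives a long exact sequence
\begin{equation}\label{LES}
\cdots\to E^i(U)\to E^i(Z)\to E^i(Z\setminus U)\to E^{i+1}(U)\to\cdots.
\end{equation}
Hence $\dim E^i(Z)\le\sum_{z\in Z}\dim E^i(z)$. Equality holds for an antichain, since $M_Z$ is then a direct sum.

The projective resolutions given by $X_\lambda$ and $Y_\lambda$, and the K\"unneth formula, show that
$$E(\lambda)\cong H(\lambda,\lambda)\qquad\mbox{and}\qquad E(\mu,\lambda)\cong H(\mu,\lambda)\otimes H(\lambda,\mu).$$
For a lower set $\Gamma$, quasi-heredity gives $B1_\Gamma B\cong B1_\Gamma\otimes^L_{B_\Gamma}1_\Gamma B$. By adjunction,
$$E(\Gamma)\cong\HH(B_\Gamma)\qquad\mbox{and}\qquad E(\Gamma^2)\cong\HS(B_\Gamma).$$

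\begin{lemma}\label{LemSurv}
Let $S\subseteq\Omega$ be an antichain, generating the upper set $U$ and the lower set $D$. The map $E^i(U)\to E^i(\Omega)$ is non-zero if
$$\sum_{z\in S}\dim E^i(z)\;>\;\sum_{z\in U\setminus S}\dim E^{i+1}(z)+\sum_{z\in D\setminus S}\dim E^{i-1}(z).$$
\end{lemma}
\begin{proof}
The composite $M_D\to M_\Omega\to M_U$ has image $M_S$. Hence the composites $E^i(U)\to E^i(\Omega)\to E^i(D)$ and $E^i(U)\to E^i(S)\to E^i(D)$ agree. By \eqref{LES}, the cokernel of $E^i(U)\to E^i(S)$ embeds in $E^{i+1}(U\setminus S)$, and the kernel of $E^i(S)\to E^i(D)$ is a quotient of $E^{i-1}(D\setminus S)$.
\end{proof}

\subsection{Proof of Theorem~\ref{T3}}

\subsubsection{}
Take $\Omega=\Lambda_{k,w}$. The $2$-core contributes $\mk$ in degree zero. Part (1), and the vanishing in part (2), thus follow from Proposition~\ref{PropDiag}(1). Part (3) follows from Proposition~\ref{PropDiag}(2), since the partitions of excess $2$ form an antichain. If $e=3$, then \eqref{LES} and Proposition~\ref{PropDiag}(3) give an exact sequence $\HH^4(B_{k,w})\to\mk^{k+1}\to\mk^k$. So $\HH^4(B_{k,w})\ne0$.

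\subsubsection{}\label{DefNu}
In the remaining cases, set $j=\lfloor e/2\rfloor$ and $K=k+2j$. Consider
$$\nu=(K,K,k,k-1,\ldots,1)=1^\infty(01)^k\,0^{2j}\,11\,0^\infty.$$
It has $2$-core $\partial^k$ and excess $2j$, and it is not stable. The word of $(\nu,\nu)$ is $\w P(\w{IO})^k\w P(\w{OO})^{j-1}\w{NNPP}$, for which $d=4j$. We apply Lemma~\ref{LemSurv} with $S=\{\nu\}$ and $i=4j$. The partitions below $\nu$ contribute only in degrees at most $4j-2$. If $e$ is even, nothing lies above $\nu$ and we are done.

If $e$ is odd and $j\ge2$, four partitions lie above $\nu$. Two are obtained by changing the first two rows to $(K+2,K)$ or $(K+1,K+1)$. The others have a domino added to the third row or the first column:
$$\nu^h=1^\infty(01)^{k-1}\,0001\,0^{2j-2}\,11\,0^\infty,\qquad\nu^v=1^\infty\,0111\,(01)^{k-1}\,0^{2j}\,11\,0^\infty.$$
All four violate the condition in Proposition~\ref{PropDiag}(1), so they contribute nothing. This concludes the proof.

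\section{The classification of blocks}\label{SecClass}

\subsection{Odd excess}
The following result deals with the cases left open by Theorem~\ref{T3}.

\begin{prop}\label{PropOdd}
Let $k'>k\ge1$, $j\ge2$ and $w=k+2j+1$. Then
$$\dim\HS^{8j+1}(B_{k,w})\;>\;\dim\HS^{8j+1}(B_{k',w}).$$
\end{prop}

We will compare both blocks with a common truncation. We first control the contributions of stable partitions.

\begin{lemma}\label{LemS}
Let $\mu=\st\alpha\beta$ and $\lambda=\st{\alpha'}{\beta'}$ be stable, for any one non-empty $2$-core. If $E^i(\mu,\lambda)\ne0$ for some $i\ge8j$, with $j\ge2$, then
$$|\alpha|+|\beta|-\ell(\alpha)-\ell(\beta)\ge2j,$$
and the same holds for $\alpha',\beta'$.
\end{lemma}
\begin{proof}
By Theorem~\ref{ThmStable}, the spaces $H(\mu,\lambda)$ and $H(\lambda,\mu)$ do not depend on the $2$-core $\partial^m$. So we take $m$ very large. Both sequences then alternate on a long interval around $0$. They are $0$ in all positive positions congruent to $m$ modulo $2$, and $1$ in all negative positions of the other parity. In particular, $00$ occurs only to the right of that interval and $11$ only to the left.

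Hence the words of $(\mu,\lambda)$ and $(\lambda,\mu)$ contain none of $\w{NN}$, $\w{INO}$, $\w{ONI}$. By Lemma~\ref{LemRules}(1) they contain no $\w N$, so they are tidy. The two letters $\w P$ of each word are in positions of different parity, so one lies on each side of the interval. The sequence $\mu$ has at most $\alpha_1$ disjoint factors $00$ before its last $1$, and at most $\beta_1$ disjoint factors $11$ after its first $0$. The same holds for $\lambda$ with $\alpha_1',\beta_1'$. Theorem~\ref{ThmTop} thus gives
$$8j\le\alpha_1+\beta_1+\alpha'_1+\beta'_1.$$

The absence of $\w N$ means that $\lambda[t]\le\mu[t-2]$ and $\mu[t]\le\lambda[t-2]$ for all $t$. This implies $\alpha'_1\le\alpha_1+1$ and $\beta_1'\le\beta_1+1$. It also implies $\mu[t]\le\mu[t-4]$, so no domino can be removed from $\alpha$ or $\beta$. Hence $\alpha=\partial^a$ and $\beta=\partial^b$ with $a+b\ge4j-1$. The quantity in the lemma is $\binom a2+\binom b2\ge a+b-2\ge2j$. The claim for $\lambda$ follows by symmetry.
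\end{proof}

\subsubsection{}\label{NotBelow}
Let $k,j,w$ be as in Proposition~\ref{PropOdd}. Set $\Lambda=\Lambda_{k,w}$, and let $\Gamma\subset\Lambda$ be the lower set of stable partitions. Take $(\mu,\lambda)\in\Gamma^2$ with $E^i(\mu,\lambda)\ne0$ for some $i\ge8j$. By Lemma~\ref{LemS}, both $\mu$ and $\lambda$ have at least $4j$ boxes outside $\partial^{k+2}$. A partition in $\Lambda\setminus\Gamma$ has at most $2w-(2k+3)=4j-1$ such boxes. So {\em every element of $\Lambda^2$ above $(\mu,\lambda)$ lies in $\Gamma^2$.}

\begin{lemma}\label{LemKer}
The map $E^{8j+1}(\Lambda^2)\to E^{8j+1}(\Gamma^2)$ is surjective, but not injective.
\end{lemma}
\begin{proof}
Let $U_0\subseteq\Lambda^2$ be the upper set generated by all $z\in\Gamma^2$ with $E^{8j+1}(z)\ne0$. By \ref{NotBelow}, we have $U_0\subseteq\Gamma^2$. The map $E^{8j+1}(U_0)\to E^{8j+1}(\Gamma^2)$ is surjective by \eqref{LES}, and it factors through $E^{8j+1}(\Lambda^2)$. This proves surjectivity.

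Take $\nu,\nu^h,\nu^v$ from \ref{DefNu} and consider the antichain
$$S=\{(\nu,\nu^h),(\nu^h,\nu),(\nu,\nu^v),(\nu^v,\nu)\}.$$
The upper set $U$ which it generates is disjoint from $\Gamma^2$. It therefore suffices to verify the inequality in Lemma~\ref{LemSurv} for $i=8j+1$.

Each pair in the following table has word $u\,\w{NNPP}$.
$$\begin{array}{c|l|l}
\mbox{pair}&u&d\\\hline
(\nu,\nu)&\w P\,(\w{IO})^k\,\w P\,(\w{OO})^{j-1}&4j\\
(\nu,\nu^h)&\w P\,(\w{IO})^{k-1}\,\w P\,\w{OI}\,(\w{OO})^{j-1}&4j\\
(\nu^h,\nu)&\w P\,(\w{IO})^k\,\w{OO}\,\w P\,(\w{OO})^{j-2}&4j+1\\
(\nu,\nu^v)&\w P\,\w{II}\,(\w{IO})^k\,\w P\,(\w{OO})^{j-1}&4j+1\\
(\nu^v,\nu)&\w{OI}\,\w P\,(\w{IO})^{k-1}\,\w P\,(\w{OO})^{j-1}&4j\\
(\nu^h,\nu^v)&\w P\,\w{II}\,(\w{IO})^k\,\w{OO}\,\w P\,(\w{OO})^{j-2}&4j+2\\
(\nu^v,\nu^h)&\w{OI}\,\w P\,(\w{IO})^{k-2}\,\w P\,\w{OI}\,(\w{OO})^{j-1}&4j
\end{array}$$
The last row assumes $k\ge2$. For $k=1$ we have $u=\w{OPPI}(\w{OO})^{j-1}$, and $H(\nu^v,\nu^h)=0$ by Corollary~\ref{CorTidy}. By Theorem~\ref{ThmTop}, the left-hand side of the inequality is $4$. On the right-hand side, $(\nu,\nu)$ contributes $1$, while $(\nu^h,\nu^v)$ and $(\nu^v,\nu^h)$ contribute at most $1$ each. By \ref{DefNu}, $(\nu^h,\nu^h)$ and $(\nu^v,\nu^v)$ contribute nothing. We show that there are no other contributions.

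Let $(\mu,\lambda)$ lie strictly below $S$, with $E^{8j}(\mu,\lambda)\ne0$. By \ref{NotBelow}, the two partitions are not both stable. We have $e(\mu)+e(\lambda)\le4j$ and $e(\mu),e(\lambda)\le2j+1<4j$. Proposition~\ref{PropBound}(2) forces $e(\mu)+e(\lambda)=4j$. So $(\mu,\lambda)$ is obtained from an element of $S$ by removing one domino. Likewise, each element of $U\setminus S$ is obtained by adding one domino.

Up to order, every pair which remains to be considered is thus of the form $(\kappa,\rho)$. Here $(\rho',\rho)\in S$, and $\kappa$ is obtained from $\rho'$ by changing its first two rows to
$$(K,K-2),\qquad(K+2,K),\qquad(K+1,K+1)\qquad\mbox{or}\qquad(K-1,K-1).$$
In the first two cases, $\kappa$ has a factor $010$ centred at $K-1$, resp. $K-2$. Since $\rho[K-3]=\rho[K-4]=0$, Lemma~\ref{LemRules}(1) gives $H(\rho,\kappa)=0$.

For the last two cases, let $u\,\w{NNPP}$ be the word of $(\rho',\rho)$. The word of $(\kappa,\rho)$ is $u\,\w{NNOPP}$, resp. $u\,\w{NIP}$. The former has an odd gap once $\w{NN}$ is moved away. In the latter, the last piece of $u$ is $\w P$ or $\w{OO}$. So either the word contains $\w{PNI}$, or the shift $\w{ONI}\sh\w{PNN}$ creates an odd gap. In each case $H(\kappa,\rho)=0$, which concludes the proof.
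\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropOdd}]
Let $\Gamma'\subseteq\Lambda_{k',w}$ be the lower set of all $\st\alpha\beta_{k'}$ with $\ell(\alpha)+\ell(\beta)\le k+1$. By Theorem~\ref{ThmStable}, we have $B_{\Gamma'}\cong B_\Gamma$.

Take $\mu,\lambda\in\Lambda_{k',w}$ with $E^i(\mu,\lambda)\ne0$ for some $i>8j$. Both have excess at most $2j$, so both are stable by Proposition~\ref{PropBound}(2). Since $w-2j=k+1$, Lemma~\ref{LemS} shows that both lie in $\Gamma'$. By \eqref{LES}, we get
$$\HS^{8j+1}(B_{k',w})\cong\HS^{8j+1}(B_{\Gamma'})\cong\HS^{8j+1}(B_\Gamma).$$
By Lemma~\ref{LemKer}, this has smaller dimension than $\HS^{8j+1}(B_{k,w})$.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}}
Theorem~\ref{T2} gives (3)$\Rightarrow$(1), and (1)$\Rightarrow$(2) is clear. Assume (2). Let $N_w$ be the number of pairs of partitions of total size at most $w$. By passing to $2$-quotients, $B_{k,w}$ has $N_w$ simple modules if $k\ge1$, and $N_w-1$ if $k=0$. The number of simple modules is a derived invariant, and $N_{w+1}-N_w\ge2$. Hence $w=w'$, and $k=0$ if and only if $k'=0$.

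If (3) fails, we may thus assume that $1\le k<k'$ and $e=w-k\ge2$. If $e$ is even, Theorem~\ref{T3} shows that $\HH^{2e}$ is non-zero for $B_{k,w}$ and zero for $B_{k',w}$. If $e=3$, it gives $1\le\dim\HH^4(B_{k,w})\le k+1$, whereas $\dim\HH^4(B_{k',w})$ is $k+2$ or $0$. If $e\ge5$ is odd, Proposition~\ref{PropOdd} applies. Each case contradicts (2).

\section{Cartan matrices}\label{SecCartan}

\subsection{Proof of Theorem~\ref{T4}}

\subsubsection{}
For a $C_n$-module $M$, let $\ch M$ be the sum of the Frobenius characters of the symmetric group modules $M(i)$. We view it as a symmetric function in variables $z_a$, modulo degrees above $n$. Cups are symmetric and anticommute, so $\Hom_\cA(0,2r)$ has character $e_r[h_2]$. By \cite[\S3.2 and \S3.3]{Co}, the standard and costandard modules therefore have characters
$$\ch\Delta(\lambda)=s_\lambda\prod_{a\le b}(1+z_az_b),\qquad\ch\nabla(\lambda)=s_\lambda\prod_{a<b}(1+z_az_b).$$
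In particular, $\ch$ is injective on the Grothendieck group. These facts, and equation \eqref{BGG}, hold in every characteristic not in $[2,n]$.

\subsubsection{}
The standard and costandard modules are dual bases for the Euler form $\chi$. So $\chi(\Delta(\lambda),\Delta(\mu))$ is the coefficient of $s_\lambda$ in
$$s_\mu\prod_a(1+z_a^2)=s_\mu\exp\Big(\sum_{r\ge1}(-1)^{r-1}p_{2r}/r\Big).$$
Fix a $2$-core, and write $(\lambda^0,\lambda^1)$ for the $2$-quotient of $\lambda$. By the Murnaghan-Nakayama rule, there are signs for which $s_\lambda\mapsto\pm s_{\lambda^0}\otimes s_{\lambda^1}$ turns multiplication by $p_{2r}$ into multiplication by $p_r\otimes1+1\otimes p_r$, see \cite[I.5, Example~24]{Mac}. Up to isometry, the Euler form of $B_{k,w}$ thus does not depend on $k\ge1$. Its Gram matrix in the basis of projective modules is the Cartan matrix, which proves part (1).

\subsubsection{}
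Let $n$ be even. The Cartan matrix $\mathbf C$ of $C_n$ has determinant $1$. The Cartan matrix of $A_n$ is obtained by deleting the row and column of $\varnothing$, so its determinant is $(\mathbf C^{-1})_{\varnothing\varnothing}$. Write $[L(\varnothing)]=\sum_\lambda m_\lambda[\Delta(\lambda)]$. By \eqref{BGG}, we have $(\mathbf C^{-1})_{\varnothing\varnothing}=\sum_\lambda m_\lambda m_{\lambda^t}$.

By \cite[\S4.2]{Co}, $\ch L(\varnothing)=1$. Hence $\sum m_\lambda s_\lambda=\prod_{a\le b}(1+z_az_b)^{-1}$. Littlewood's identity \cite[I.5, Example~5]{Mac} shows that $m_\lambda=(-1)^{|\lambda|/2}$ if all rows of $\lambda$ are even, and $m_\lambda=0$ otherwise. The determinant thus counts the partitions of size at most $n$ with even rows and even columns. These correspond to the partitions of size at most $n/4$. An algebra of finite global dimension has Cartan determinant $\pm1$ by \cite{Ei}, which proves part (2).

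\begin{ex}
The block $B_{1,3}$ of $A_7$ and the block $B_{2,3}$ of $A_9$ are both quasi-hereditary with $18$ simple modules, and their Cartan matrices are congruent. They are not derived equivalent, as $\HH^4(B_{2,3})=0$ while $\HH^4(B_{1,3})$ is two-dimensional. The two classes come from the partitions $(3,3,1)$ and $(3,2,2)$.
\end{ex}

\begin{thebibliography}{BCD}

\bibitem[B+]{gang} M.~Balagovic, Z.~Daugherty, I.~Entova-Aizenbud, I.~Halacheva, J.~Hennig, M.S.~Im, G.~Letzter, E.~Norton, V.~Serganova, C.~Stroppel: Translation functors and decomposition numbers for the periplectic Lie superalgebra $\mathfrak p(n)$. arXiv:1610.08470.

\bibitem[BCD]{BCD} S.~Barbier, A.~Cox, M.~De Visscher: The blocks of the periplectic Brauer algebra in positive characteristic. arXiv:1902.04382.

\bibitem[BFK]{BFK} P.~Belmans, L.~Fu, A.~Krug: Hochschild cohomology of Hilbert schemes of points on surfaces. arXiv:2309.06244.

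\bibitem[CR]{CR} J.~Chuang, R.~Rouquier: Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification. Ann. of Math. (2) {\bf167} (2008), 245--298.

\bibitem[Co]{Co} K.~Coulembier: The periplectic Brauer algebra. Proc. Lond. Math. Soc. (3) {\bf117} (2018), 441--482. arXiv:1609.06760.

\bibitem[CE1]{CE1} K.~Coulembier, M.~Ehrig: The periplectic Brauer algebra II: Decomposition multiplicities. J. Comb. Algebra {\bf2} (2018), 19--46. arXiv:1701.04606.

\bibitem[CE2]{CE2} K.~Coulembier, M.~Ehrig: The periplectic Brauer algebra III: The Deligne category. Algebr. Represent. Theory {\bf24} (2021), 993--1027. arXiv:1704.07547.

\bibitem[DuR]{DuR} J.~Du, H.~Rui: Based algebras and standard bases for quasi-hereditary algebras. Trans. Amer. Math. Soc. {\bf350} (1998), 3207--3235.

\bibitem[Ei]{Ei} S.~Eilenberg: Algebras of cohomologically finite dimension. Comment. Math. Helv. {\bf28} (1954), 310--319.

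\bibitem[KN]{KN} S.~Koenig, H.~Nagase: Hochschild cohomology and stratifying ideals. J. Pure Appl. Algebra {\bf213} (2009), 886--891.

\bibitem[KT]{KT} J.R.~Kujawa, B.C.~Tharp: The marked Brauer category. J. Lond. Math. Soc. (2) {\bf95} (2017), 393--413.

\bibitem[Ma]{Mac} I.G.~Macdonald: Symmetric functions and Hall polynomials. Second edition, Oxford University Press, 1995.

\bibitem[Mo]{Moon} D.~Moon: Tensor product representations of the Lie superalgebra $\mathfrak p(n)$ and their centralizers. Comm. Algebra {\bf31} (2003), 2095--2140.

\bibitem[Ne]{Ne} J.~Nehme: Khovanov algebras for the periplectic Lie superalgebras. arXiv:2312.08390.

\bibitem[Ri]{Ri} J.~Rickard: Derived equivalences as derived functors. J. London Math. Soc. (2) {\bf43} (1991), 37--48.

\bibitem[RS]{RS} H.~Rui, L.~Song: The periplectic $q$-Brauer category. arXiv:2209.02324.

\bibitem[SS]{SS} S.V.~Sam, A.~Snowden: GL-equivariant modules over polynomial rings in infinitely many variables. Trans. Amer. Math. Soc. {\bf368} (2016), 1097--1158.

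\bibitem[Sc]{Sc} J.~Scopes: Cartan matrices and Morita equivalence for blocks of the symmetric groups. J. Algebra {\bf142} (1991), 441--455.

\end{thebibliography}

\end{document}
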